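# Convergent series for the hyperbolic metric on the sphere with any number of conical singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kraus, Roth and Sugawa gave an explicit formula for the hyperbolic metric on the sphere with three conical singularities. We give two explicit series that are valid for any number of singularities, in any position and with any admissible orders, including cusps. The first has polynomial terms and also gives the accessory parameters. The second has nonnegative terms and converges geometrically, with a uniform relative error. Both follow from a half-plane property of the Liouville equation with a complex coefficient.

## 1. Background

Identify the Riemann sphere with the unit sphere $S^2\subset\mathbb R^3$. Write $x$ for a point and $z$ for its stereographic coordinate. Let $p_1,\dots,p_n$ be distinct points with coordinates $z_j$, put $X=S^2\setminus\{p_1,\dots,p_n\}$, and let
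$$\alpha_j\in(-\infty,1],\qquad \beta:=\sum_j\alpha_j-2>0. \tag{1}$$

By theorems of Picard and Heins [9], there is a unique conformal metric $\lambda|dz|$ of curvature $-1$ on $X$ with a singularity of order $\alpha_j$ at each $p_j$. This means that, in a local coordinate $w$ centred at $p_j$, its density is comparable to $|w|^{-\alpha_j}$ if $\alpha_j<1$, and to $1/(|w|\log(1/|w|))$ if $\alpha_j=1$ (a cusp). Condition (1) is necessary for existence.

With $\partial=\partial/\partial z$, the Schwarzian of the metric is
$$S=\partial^2\log\lambda^2-\tfrac12(\partial\log\lambda^2)^2=\sum_{z_j\ne\infty}\left(\frac{\alpha_j(2-\alpha_j)}{2(z-z_j)^2}+\frac{c_j}{z-z_j}\right).$$
The $c_j$ are the *accessory parameters*.

**Best previous results.** For $n=3$, Kraus, Roth and Sugawa [11, Theorem 2.1] express $\lambda$ through hypergeometric series, extending [1, 2]. They also prove a lower bound for $\lambda$, and theorems of Landau and Schottky type. Their formula depends on the fact that the $c_j$ are elementary when $n=3$.

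For $n\ge4$, finding the $c_j$ is the classical accessory parameter problem. The following is known.

- There are closed formulas for special configurations, such as Belyi pullbacks of the three-point metric (Kalvin [10]).
- The $c_j$ are derivatives of the Liouville action evaluated on the unknown metric (Takhtajan and Zograf [16]).
- For four cusps, Bogo [4] characterizes the accessory parameter as the unique zero of a system of equations. The conformal block approach (Hadasz and Jaskólski [8]) also leaves a transcendental equation to be solved.
- The metric can be constructed by successive approximation, or by Poincaré's continuation in small steps [15]. Menotti [14] uses continuation to prove that the $c_j$ are real analytic in the positions.
- There are probabilistic limit formulas, using integrals whose dimension tends to infinity (Berman [3]) or the semiclassical limit of Liouville field theory (Lacoin, Rhodes and Vargas [12]).

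**What is new.** We give series with explicit terms for $\lambda$ and the $c_j$, and prove that they converge for all data satisfying (1). They contain no unknown constants and require no analytic continuation. To my knowledge no such series were known for $n\geq 4$, even for four cusps. The formulas are infinite series; no finite expression in classical special functions is claimed.

## 2. Results

Let $\Delta=(1+|z|^2)^2\partial\bar\partial$ be the Laplacian of $S^2$, and let $\sigma$ be the area measure normalized to have mass one. Put
$$q_j=\frac{1-x\cdot p_j}{2}=\frac{|z-z_j|^2}{(1+|z|^2)(1+|z_j|^2)},\qquad K=\prod_jq_j^{-\alpha_j},$$
where $q_j=1/(1+|z|^2)$ if $z_j=\infty$. Then $\Delta\log q_j=-1$ away from $p_j$.

The operator $G_0=(\beta-\Delta)^{-1}$ has the classical Legendre kernel. If $\gamma(1-\gamma)=\beta$, then
$$G_0g(x)=\frac{\pi}{\sin\pi\gamma}\int_{S^2}{}_2F_1\!\left(\gamma,1-\gamma;1;\tfrac{1+x\cdot x'}2\right)g(x')\,d\sigma(x').$$
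For a homogeneous polynomial $Q$ of degree $d$ we have $\Delta Q=\Delta_{\mathbb R^3}Q-d(d+1)Q$ on $S^2$. Hence
$$G_0Q=\sum_{0\le i\le d/2}\frac{\Delta_{\mathbb R^3}^{\,i}Q}{\prod_{l=0}^{i}\big(\beta+(d-2l)(d-2l+1)\big)}. \tag{2}$$

### A series of polynomials

Put $A=\sum_j|\alpha_j|>2$ and $\varepsilon(s)=(1-s)^{1/A}$, and expand
$$k(s)=-\sum_j\alpha_j\log\big(q_j+(1-q_j)\varepsilon(s)\big)=\sum_{m\ge1}k_ms^m .$$
For $m\ge1$ define
$$\psi_m=-G_0\Big(\beta k_m+\sum_{i=1}^{m-1}\frac im\,(k_i+\psi_i)\,\Delta\psi_{m-i}\Big). \tag{3}$$

By (2) and induction, $\psi_m$ is a polynomial in the inner products $x\cdot p_j$ and $p_i\cdot p_j$. It has degree at most $m$ in $x$, and its coefficients lie in $\mathbb Q(\alpha_1,\dots,\alpha_n)$. For example,
$$\psi_1=-\frac1{2A}\sum_j\alpha_j\Big(1+\frac{\beta}{\beta+2}\,x\cdot p_j\Big).$$

**Theorem 1.** *For all data satisfying (1),*
$$\lambda(z)^2=\frac{2\beta K}{(1+|z|^2)^2}\,\exp\sum_{m=1}^\infty\psi_m . \tag{4}$$
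*The series converges locally uniformly on $X$, together with all its derivatives. For every finite $z_j$,*
$$c_j=\alpha_j\Bigg(\frac{\beta\bar z_j}{1+|z_j|^2}-\sum_{i\ne j,\ z_i\ne\infty}\frac{\alpha_i}{z_j-z_i}+\sum_{m=1}^\infty\partial\psi_m(z_j)\Bigg), \tag{5}$$
*and this series also converges.*

In particular, the Poincaré metric of every $n$-punctured sphere is given by one series of polynomials whose coefficients are rational numbers depending only on $n$. We claim no rate of convergence in Theorem 1. The next formula has a geometric rate.

### A positive series with geometric convergence

Let $n_0$ be the number of cusps. On $X$ define
$$y=1+\frac{4n_0}{\beta}-\sum_{\alpha_j=1}\log q_j,\qquad W=\frac K{y^2},$$
$$\nu=\beta-2\Delta\log y=\beta-\frac{2n_0}{y}+2|\nabla\log y|^2\ \ge\ \frac\beta2 .$$
Let $G=(\nu-\Delta)^{-1}$. If there are no cusps, then $W=K$, $\nu=\beta$ and $G=G_0$. In general,
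$$G=\frac15\sum_{i\ge0}T^iG_0,\qquad Tu=\frac45u-\frac15G_0\big((\nu-\beta)u\big). \tag{6}$$
Lemma 4 below shows that (6) converges with the universal ratio $9/10$, and that $GW$ is bounded.

Fix any $b\ge5\sup GW$. Put $E_0=1$ and, for $m\ge1$,
$$d_m=\sum_{i=1}^{m-1}\frac im f_iE_{m-i},\qquad f_m=G\big((\nu-W/b)E_{m-1}-\nu d_m\big),\qquad E_m=f_m+d_m. \tag{7}$$

**Theorem 2.** *For all data satisfying (1),*
$$\lambda(z)^2=\frac{2W}{b(1+|z|^2)^2}\sum_{m=0}^\infty E_m. \tag{8}$$
*There are a number $\kappa<1$ and probability measures $\mu_x$ on $[0,\kappa]$ such that*
$$E_m(x)=\int\tau^m\,d\mu_x(\tau)\qquad(x\in X,\ m\ge0).$$
*In particular $0\le E_m\le\kappa^m$. If $\Lambda_N$ denotes the right side of (8) summed over $m<N$, then*
$$\Lambda_N\le\lambda^2\le\frac{\Lambda_N}{1-\kappa^N}\quad\text{on all of }X. \tag{9}$$
*If all $\alpha_j\ge0$, one can take $\kappa=1-b^{-1}\inf_X(W/\nu)$.*

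### The half-plane property

Both theorems rest on the following result, in which $\nu$ is an arbitrary smooth positive function.

**Theorem 3.** *Let $M$ be a closed connected Riemannian manifold, and let $\nu>0$ be smooth. Suppose that $k\in C^{1/2}(M;\mathbb C)$ satisfies $\max\operatorname{Im}k-\min\operatorname{Im}k<\pi$. Then there is exactly one $\psi=\Psi_\nu(k)\in C^{2,1/2}(M;\mathbb C)$ with*
$$\Delta\psi=e^{k+\psi}-\nu,\qquad \min\operatorname{Im}k\le-\operatorname{Im}\psi\le\max\operatorname{Im}k. \tag{10}$$
*The map $\Psi_\nu$ is holomorphic.*

The proof is a complex version of Poincaré's continuity method. The later passage from a half-plane property to a moment sequence is modelled on the linear theory of composite media [7].

## 3. Proof of Theorem 3

The substitution $(k,\psi)\mapsto(k-i\theta,\psi+i\theta)$, with $\theta$ a real constant, preserves (10). So it suffices to treat $|\operatorname{Im}k|<\pi/2$. Then $P=e^k$ ranges over the convex open set
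$$\mathcal P=\{P\in C^{1/2}:\operatorname{Re}P>0\}.$$
Define
$$\mathcal T\psi=(\Delta\psi+\nu)e^{-\psi},\qquad \mathcal O=\{\psi\in C^{2,1/2}:|\operatorname{Im}\psi|<\pi/2,\ \mathcal T\psi\in\mathcal P\}.$$
We show that the elements of $\mathcal O$ satisfy the inequalities in (10), and that $\mathcal T:\mathcal O\to\mathcal P$ is biholomorphic.

Let $\psi=u+iv\in\mathcal O$, $P=\mathcal T\psi$ and $V=Pe^\psi$. Then $\Delta u=\operatorname{Re}V-\nu$ and $\Delta v=\operatorname{Im}V$. The key identity is
$$\cos v\,\operatorname{Re}V+\sin v\,\operatorname{Im}V=e^u\operatorname{Re}P>0. \tag{11}$$

**Step 1: the imaginary part.** We have $\Delta v=|V|\sin(v+\arg P)$, with $|v+\arg P|<\pi$. At a maximum of $v$ this gives $v\le-\arg P$, and at a minimum it gives $v\ge-\arg P$. The inequalities in (10) follow.

**Step 2: the real part.** Put $U=u-\log\cos v\ge u$. By (11),
$$\Delta U=e^U\operatorname{Re}P-\nu+\frac{|\nabla v|^2}{\cos^2v}.$$
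Evaluating at a maximum of $U$ shows that $e^u\le\max(\nu/\operatorname{Re}P)$ everywhere.

**Step 3: local invertibility.** The derivative of $\mathcal T$ at $\psi$ is $e^{-\psi}(\Delta-V)$, a Fredholm operator of index zero. By (11),
$$(\Delta-\operatorname{Re}V)\cos v=-e^u\operatorname{Re}P-|\nabla v|^2\cos v<0.$$
Suppose that $\Delta\eta=V\eta$ with $\eta\not\equiv0$. Where $\eta\ne0$ we have $(\Delta-\operatorname{Re}V)|\eta|\ge0$.

Let $c=\max(|\eta|/\cos v)>0$. At a point attaining this maximum, $|\eta|-c\cos v$ has the maximum value zero. The two inequalities show that its Laplacian is strictly positive there, which is impossible. Thus the derivative is invertible, and $\mathcal T$ is locally biholomorphic.

**Step 4: properness.** Suppose that $\psi_i\in\mathcal O$ and $P_i=\mathcal T\psi_i\to P\in\mathcal P$. By Step 2, $\operatorname{Re}\psi_i$ is uniformly bounded above, so $\Delta\psi_i$ is uniformly bounded. Hence $\psi_i$ minus its mean is bounded in $C^{1,1/2}$.

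The identity $\int P_ie^{\psi_i}=\int\nu>0$ bounds the real parts of the means from below. So a subsequence converges in $C^1$, and then in $C^{2,1/2}$ by the Schauder estimates. By Step 1, the limit satisfies $|\operatorname{Im}\psi|\le\max|\arg P|<\pi/2$. It therefore lies in $\mathcal O$.

**Step 5: the degree.** By Steps 3 and 4, $\mathcal T$ is a finite covering of the connected set $\mathcal P$. The fibre over $P=\nu$ contains $0$. Any element of this fibre is real by Step 1 and solves $\Delta\psi=\nu(e^\psi-1)$, so it vanishes by the maximum principle. The covering has one sheet. ∎

## 4. The singular equation

We return to the notation of Section 2. Define $\phi$ by
$$\lambda^2=\frac{2We^\phi}{(1+|z|^2)^2}.$$
The prescribed singularities say exactly that $\phi$ is bounded. Since $\Delta\log W=2+\nu$ on $X$, the curvature equation becomes
$$\Delta\phi=We^\phi-\nu. \tag{12}$$

Near a cusp $p_j$, both $W$ and $\nu$ are comparable to $1/(q_j\log^2q_j)$. Away from the cusps, $\nu$ is bounded and $W\in L^p$ for some $p>1$. In particular,
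$$\omega:=\nu+W\in L^1(S^2).$$

The functions $\phi$ and $\log y$ are $o(|\log q_j|)$ at each $p_j$, and their Laplacians on $X$ are integrable. Testing with logarithmic cutoffs shows that no point masses occur. Thus (12) and $\nu=\beta-2\Delta\log y$ hold in distributions on $S^2$. Equations in this section are understood in that sense.

**Lemma 4.** *Let $V=\nu$ or $V=We^\phi$. Then $V-\Delta:H^1(S^2)\to H^{-1}(S^2)$ has a positivity-preserving inverse $G_V$, and $G_VV=1$. If $|g|\le C\omega$, then $g\in H^{-1}$, and $G_Vg$ is bounded and continuous on $X$. Formula (6) holds for $G=G_\nu$, and $\|T\|\le9/10$ in the norm $\big(\int|\nabla u|^2+\beta u^2\big)^{1/2}$.*

*Proof.* Put $Z=\nabla\log y$, so that $\operatorname{div}Z=n_0/y-|Z|^2$. For real $u\in C_c^\infty(X)$,
$$\int u^2|Z|^2=\int\frac{n_0}yu^2+2\int u\nabla u\cdot Z\le\int\frac{n_0}yu^2+\frac12\int u^2|Z|^2+2\int|\nabla u|^2.$$
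As $n_0/y\le\beta/4$, this gives the Hardy inequality
$$\int\nu u^2\le\frac32\beta\int u^2+8\int|\nabla u|^2.$$
It extends to $H^1(S^2)$ by density. The quadratic form of $\nu-\Delta$ therefore lies between $\frac12$ and $9$ times that of $\beta-\Delta$. So the self-adjoint operator $T=I-\frac15G_0(\nu-\Delta)$ has spectrum in $[-\frac45,\frac9{10}]$, and (6) is a Neumann series.

For either choice of $V$ we have $V\le C\omega$ and $\omega\le CV+w$, with $0\le w\in L^p$. The Hardy and Sobolev inequalities give $\int\omega u^2\le C\|u\|_{H^1}^2$. Consequently $g\in H^{-1}$ whenever $|g|\le C\omega$, and the form of $V-\Delta$ is bounded. It is coercive by the Poincaré inequality, since $V>0$ on $X$. The Lax–Milgram theorem and the weak maximum principle give $G_V$, and clearly $G_VV=1$.

To prove boundedness, choose $\chi\in C_c^\infty(X)$ with $\int\chi=\int w$. Solve $-\Delta u=w-\chi$ with $0\le u\in W^{2,p}\subset C^0\cap H^1$. For a large constant $C'$,
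$$(V-\Delta)(u+C')\ge w-\chi+C'V\ge\omega.$$
Hence $G_V\omega\le u+C'$. Continuity on $X$ follows from interior regularity. ∎

**Lemma 5.** *Let $V$ be as in Lemma 4, and let $0\le B\le C\omega$. For complex $t$ with $|t|\sup G_VB<1/5$, the equation*
$$\Delta v=V(e^v-1)+tBe^v$$
*has a solution $v_t\in H^1\cap C_b(X)$. It is holomorphic in $t$ with values in $C_b(X)$, it is real for real $t$, and $v_0=0$.*

*Proof.* Consider the map $v\mapsto-G_V\big(V(e^v-1-v)+tBe^v\big)$ on the ball $\|v\|_\infty\le\frac12$. Its values have norm at most $\sqrt e-\frac32+\frac15\sqrt e<\frac12$. Its Lipschitz constant is at most $\sqrt e-1+\frac15\sqrt e<1$. The iterates starting from $0$ converge uniformly to the required solution. ∎

The next lemma uses the standard $L^1$ contraction argument of Kato and of Brezis and Strauss.

**Lemma 6.** *Let $P\in L^1$ be positive and continuous on $X$, and let $u$ be a bounded real solution of $\Delta u=Pe^u-\nu$. Let $u_i\in L^1$ be real solutions of $\Delta u_i=P_ie^{u_i}-\nu_i$, with $P_i\ge0$ and $P_ie^{u_i}\in L^1$. Suppose that $P_i\to P$ and $\nu_i\to\nu$, both in $L^1$ and locally uniformly on $X$. Then $u_i\to u$ in $C^1_{\rm loc}(X)$.*

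*Proof.* The difference $v_i=u_i-u$ satisfies
$$\Delta v_i=P_ie^u(e^{v_i}-1)+\eta_i,\qquad \eta_i=(P_i-P)e^u-(\nu_i-\nu),$$
and $\|\eta_i\|_1\to0$. Kato's inequality $\int\operatorname{sign}(v_i)\Delta v_i\le0$ gives
$$\int P_ie^u|e^{v_i}-1|\le\|\eta_i\|_1.$$
Thus $v_i\to0$ in measure and $\|\Delta v_i\|_1\to0$. The second fact implies that $v_i$ minus its mean tends to zero in $L^1$. Together they give $v_i\to0$ in $L^1$.

On compact subsets of $X$ we have $\Delta v_i\ge-C$. By the sub-mean-value inequality, the $v_i$ are locally uniformly bounded above. Hence $\Delta v_i$ is locally uniformly bounded, and interior estimates finish the proof. ∎

## 5. Proof of Theorem 1

Let
$$\Sigma=\{s:0<|1-s|\le3,\ |\arg(1-s)|\le3\pi/4\}.$$

**Lemma 7.** *Let $g$ be holomorphic on $\mathbb C\setminus[1,\infty)$, with Taylor series $\sum g_ms^m$ at $0$, and suppose that $|g|\le1$ on $\Sigma$. Then the partial sums of $\sum g_m$ are bounded by an absolute constant. If $g(s)$ has a limit as $s\uparrow1$, then $\sum g_m$ converges to that limit.*

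*Proof.* Use Cauchy's formula on $\partial\Sigma$, as in [6]. On the two segments $|s|\ge1+|1-s|/\sqrt2$, and on the arc $|s|\ge2$. This gives $|g_m|\le C/m$, and hence
$$\Big|\sum_{m\le N}g_m-g(1-1/N)\Big|\le2C.$$
The last assertion is Littlewood's theorem [13]: an Abel summable series with terms $O(1/m)$ converges to its Abel sum. ∎

### The metric

Let $s\in\mathbb C\setminus[1,\infty)$. The argument of $q_j+(1-q_j)\varepsilon(s)$ lies between $0$ and $\arg(1-s)/A$. So the values of $\operatorname{Im}k(s)$ lie in an interval that contains $0$ and has length $|\arg(1-s)|<\pi$.

By Theorem 3,
$$\psi(s):=\Psi_\beta\big(k(s)+\log\beta\big)$$
is holomorphic in $s$ on the slit plane. It is real for real $s$, and
$$\Delta\psi(s)=\beta\big(e^{k(s)+\psi(s)}-1\big),\qquad \psi(0)=0,\qquad|\operatorname{Im}\psi(s)|<\pi. \tag{13}$$
Differentiating in $s$ gives $\Delta\psi'=(k'+\psi')(\beta+\Delta\psi)$. Comparing coefficients shows that the Taylor coefficients of $\psi(s)$ are the polynomials (3).

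For $0\le s<1$, the function $\psi(s)+\log\beta+2\log y$ solves (12) with $W$ replaced by $e^{k(s)}/y^2$. As $s\uparrow1$, this coefficient tends to $W$ locally uniformly on $X$. It is dominated by the integrable function $y^{-2}\prod_{\alpha_j>0}q_j^{-\alpha_j}$. Lemma 6 therefore gives
$$\psi(s)\to\psi_*:=\phi-\log\beta-2\log y\quad\text{in }C^1_{\rm loc}(X). \tag{14}$$

Now regard $k(s)$ and $\psi(s)$ as functions of $\zeta=\log(1-s)$. They are holomorphic on the strip $|\operatorname{Im}\zeta|<\pi$, and their imaginary parts are bounded by $\pi$. Their $\zeta$-derivatives are therefore bounded by an absolute constant on $|\operatorname{Im}\zeta|\le3\pi/4$. With $s^*=1-\min(1,|1-s|)\in[0,1)$, we obtain
$$|k(s)-k(s^*)|+|\psi(s)-\psi(s^*)|\le C\quad\text{on }S^2,\qquad s\in\Sigma. \tag{15}$$

By (14) and (15), $\psi(s)$ is locally bounded on $X$, uniformly for $s\in\Sigma$. Since $A>2$, we have $\operatorname{Re}\varepsilon(s)>0$, so
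$$|q+(1-q)\varepsilon(s)|\ge q\qquad(0\le q\le1). \tag{16}$$
Thus $k(s)$ and all its spatial derivatives are locally bounded on $X$, uniformly on $\Sigma$. Interior estimates for (13) give the same for $\psi(s)$.

Lemma 7 now shows that $\sum\psi_m=\psi_*$ pointwise on $X$. It also shows that every derivative of the partial sums is locally uniformly bounded. By the Arzelà–Ascoli theorem, the series converges in $C^\infty_{\rm loc}(X)$. Since $We^\phi=\beta Ke^{\psi_*}$, this proves (4).

### The accessory parameters

Fix a finite $z_j$, and write $w=z-z_j$ and $r=|w|$. Choose $R<1$ so that the disc $r\le R$ contains no other singular point. Let $\langle\cdot\rangle_r$ denote the mean over the circle $|w|=r$. Put
$$u_s=\psi(s)+\beta\log(1+|z|^2),\qquad \ell_s=k(s)+\log\beta-(\beta+2)\log(1+|z|^2).$$
Then $\partial\bar\partial u_s=e^{\ell_s+u_s}$. All constants below are independent of $s\in\Sigma$.

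**Step 1: a uniform bound.** We claim that
$$|e^{\ell_s+u_s}|\le\frac{C}{r^2\log^2r}\qquad(0<r\le R/e). \tag{17}$$
By (15), we may assume $s\in[0,1)$. Then $u_s$ is subharmonic, and by (14) it is uniformly bounded on $r=R$. Also $e^{\ell_s}$ is comparable to $(r^2+\delta^2)^{-\alpha_j}$, where $\delta=\sqrt{\varepsilon(s)}$. This proves (17) if $\alpha_j<1$.

Let $\alpha_j=1$. We may assume $\delta<R/e$, since the other values of $s$ form a compact subset of $[0,1)$. On the annulus $\delta<r<R$ we have $\partial\bar\partial u_s\ge ce^{u_s}/r^2$. Ahlfors' lemma, applied on discs in the coordinate $\log w$, gives
$$e^{u_s}\le C\big(\min\{\log(R/r),\log(r/\delta)\}\big)^{-2}.$$
Use this for $r\ge\sqrt{R\delta}$, and use the maximum principle inside that circle. With $r'=\max(r,\delta)$, we get
$$e^{\ell_s+u_s}\le C\big(r'\log(R/r')\big)^{-2}.$$
Since $r\log(R/r)$ increases on $(0,R/e]$, (17) follows.

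**Step 2: the odd part.** Put $v(w)=u_s(z_j+w)-u_s(z_j-w)$. By (16), the derivative of $\log(q+(1-q)\varepsilon)$ with respect to $\log q$ has modulus at most $|1-\varepsilon|\le3$. For every $i$, including $i=j$,
$$\log q_i(z_j+w)-\log q_i(z_j-w)=O(r).$$
Hence $|\ell_s(z_j+w)-\ell_s(z_j-w)|\le Cr$. Using (17) and $|e^a-e^{a'}|\le|a-a'|\max(|e^a|,|e^{a'}|)$, we find
$$|\partial\bar\partial v|\le C\,\frac{|v|+r}{r^2\log^2r}. \tag{18}$$

For $\rho\le R/e$, let $L=\sup_{0<r\le\rho}|v|/r$. This is finite because $v$ is smooth and odd. Since $\partial\bar\partial v$ is odd, its potential on the disc of radius $\rho$ is
$$J(w)=\frac1\pi\int_{|\zeta|<\rho}\log\left|\frac{w-\zeta}{w+\zeta}\right|\,\partial\bar\partial v(\zeta)\,d^2\zeta.$$
The mean of the absolute value of the kernel over $\arg\zeta$ is at most $C|w|/|\zeta|$. So (18) gives
$$|J(w)|\le C(L+1)\,r\int_0^\rho\frac{dt}{t\log^2t}=\frac{C(L+1)\,r}{|\log\rho|}.$$

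The function $v-J$ is harmonic and vanishes at $0$, and $v$ is uniformly bounded on $r=\rho$. The Schwarz lemma for harmonic functions yields
$$L\le C_\rho+\frac{C(L+1)}{|\log\rho|},$$
with $C$ independent of $\rho$. Fixing $\rho$ small, we conclude that $L$ is bounded uniformly in $s$.

Now (18) gives $|\partial\bar\partial v|\le C/(r\log^2r)$. The Cauchy–Pompeiu formula for $\partial v$ therefore shows that
$$\big|\partial u_s(z_j)-\langle\partial u_s\rangle_r\big|\le\frac C{|\log r|}\qquad(0<r\le\rho). \tag{19}$$
Taking $r=\rho$, we see that $\partial u_s(z_j)$ is bounded on $\Sigma$.

**Step 3: the limit.** By [5], there is a holomorphic coordinate $\xi=\mathrm{const}\cdot(w+aw^2+\cdots)$ in which the metric equals
$$\frac{2(1-\alpha_j)|\xi|^{-\alpha_j}|d\xi|}{1-|\xi|^{2-2\alpha_j}}\quad(\alpha_j<1),\qquad\text{or}\qquad\frac{|d\xi|}{|\xi|\log(1/|\xi|)}\quad(\alpha_j=1). \tag{20}$$
Thus $S=\frac12\alpha_j(2-\alpha_j)(\xi'/\xi)^2+O(1)$, which gives $c_j=\alpha_j(2-\alpha_j)a$.

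In both cases $\log\lambda^2=H(\log|\xi|^2)+\log|\xi'|^2$, where $H'\to-\alpha_j$ and $H''\to0$ at $-\infty$. On the circle $|w|=r$, the oscillation of $H'(\log|\xi|^2)$ is therefore $o(r)$. Since $\xi'/\xi=1/w+a+O(r)$ and $\xi''/\xi'=2a+O(r)$, it follows that
$$\langle\partial\log\lambda^2\rangle_r\to(2-\alpha_j)a\qquad(r\to0).$$

By (14), as $s\uparrow1$,
$$u_s\to\log\lambda^2+\sum_{z_i\ne\infty}\alpha_i\log|z-z_i|^2+\mathrm{const}$$
in $C^1$ near each such circle. Letting first $s\uparrow1$ and then $r\to0$ in (19) gives
$$\lim_{s\uparrow1}\partial u_s(z_j)=(2-\alpha_j)a+\sum_{i\ne j,\ z_i\ne\infty}\frac{\alpha_i}{z_j-z_i}.$$
By Lemma 7, the left side is the sum of the convergent series
$$\frac{\beta\bar z_j}{1+|z_j|^2}+\sum_m\partial\psi_m(z_j).$$
Multiplying by $\alpha_j$ proves (5). ∎

## 6. Proof of Theorem 2

Consider the family of equations
$$\Delta f=P_se^f-\nu,\qquad P_s=(1-s)\nu+sW/b. \tag{21}$$
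At $s=0$ it has the solution $0$, and at $s=1$ it has the solution $\phi+\log b$.

**Step 1: solutions near the endpoints.** Apply Lemma 5 with $(V,B)=(\nu,W)$, and put
$$f(s)=v_t-\log(1-s),\qquad t=\frac{s}{b(1-s)}.$$
For $\operatorname{Re}s<\frac12$ we have $|t|<1/b$. On this half-plane, $f(s)$ is a holomorphic family of bounded solutions of (21), with $f(0)=0$. It satisfies
$$f=G\big(s(\nu-W/b)e^f-\nu(e^f-1-f)\big).$$
Comparing coefficients with (7) shows that $f(s)=\sum f_ms^m$ and $e^{f(s)}=\sum E_ms^m$ near $0$.

Next apply Lemma 5 with $(V,B)=(We^\phi,\nu e^\phi)$, and call the solution $\tilde v_t$. Then
$$\tilde f(s)=\phi+\log(b/s)+\tilde v_{b(1-s)/s}$$
is a holomorphic family of bounded solutions of (21) on some disc $|s-1|<\delta<\frac12$.

**Step 2: joining the two families.** Put $a=\inf_X(W/\nu)\ge0$. Since $a=G(a\nu)\le GW\le b/5$, the number $\kappa_0=1-a/b$ lies in $[\frac45,1]$. If all $\alpha_j\ge0$, then $a>0$: near the cusps $W$ and $\nu$ are comparable, and elsewhere $1/W$ and $\nu$ are bounded.

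Choose $\chi_i\in C_c^\infty(X)$ with $0\le\chi_i\le1$, eventually equal to $1$ on each compact subset of $X$. The functions
$$\nu_i=\chi_i\nu+1-\chi_i,\qquad W_i=\chi_iW+b(1-\chi_i)$$
are smooth and positive on $S^2$. They converge to $\nu$ and $W$ in $L^1$, and $W_i\ge a\nu_i$. Put
$$P_{i,s}=(1-s)\nu_i+sW_i/b=(1-\kappa_0s)\nu_i+s(W_i-a\nu_i)/b.$$

For $0<s<1/\kappa_0$ this function is positive. For $\operatorname{Im}s>0$ it is nonzero, and
$$\arg(1-\kappa_0s)\le\arg P_{i,s}\le\arg s.$$
The difference between the outer terms is the sum of two angles of the triangle with vertices $0$, $1/\kappa_0$, $s$. It is therefore less than $\pi$. The lower half-plane is symmetric.

Fix $x\in X$. By Theorem 3, the functions $F_i(s)=\Psi_{\nu_i}(\log P_{i,s})(x)$ are holomorphic on
$$D=\mathbb C\setminus\big((-\infty,0]\cup[1/\kappa_0,\infty)\big).$$
They satisfy $|\operatorname{Im}F_i|<\pi$ and
$$0\le\arg s+\operatorname{Im}F_i(s)\le\pi\qquad(\operatorname{Im}s>0). \tag{22}$$

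By Lemma 6, $F_i(s)\to f(s)(x)$ for $0<s<\frac12$. By the theorems of Montel and Vitali, $F_i$ converges locally uniformly on $D$ to a holomorphic function $F$. By the identity theorem, $f(s)(x)$ continues $F$ across $(-\infty,0]$. There are now two cases.

- If $a>0$, put $\kappa=\kappa_0$. Then $1\in D$, and Lemma 6 gives $F(1)=\phi(x)+\log b$.
- If $a=0$, put $\kappa=1/(1+\delta)$. Lemma 6 gives $F(s)=\tilde f(s)(x)$ for $1-\delta<s<1$. So $F$ continues across $[1,1+\delta)$, and again $F(1)=\phi(x)+\log b$.

In both cases $\kappa<1$ is independent of $x$. The function $F$ is holomorphic on $\mathbb C\setminus[1/\kappa,\infty)$ and real on $(-\infty,1/\kappa)$.

**Step 3: the moment representation.** By (22), $\operatorname{Im}(se^{F(s)})\ge0$ in the upper half-plane. Consider $\zeta^{-1}e^{F(1/\zeta)}$. It is holomorphic off $[0,\kappa]$ and real on the rest of the real axis. It has nonpositive imaginary part in the upper half-plane, and it is asymptotic to $1/\zeta$ at infinity.

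By Nevanlinna's representation theorem, it equals $\int(\zeta-\tau)^{-1}d\mu_x(\tau)$ for a probability measure $\mu_x$ on $[0,\kappa]$. Equivalently,
$$e^{F(s)}=\int\frac{d\mu_x(\tau)}{1-s\tau}.$$
Expanding at $s=0$ gives $E_m(x)=\int\tau^md\mu_x$. Setting $s=1$ gives $\sum E_m=be^\phi$, which is (8). Finally,
$$0\le\sum_{m\ge N}E_m=\int\frac{\tau^N}{1-\tau}\,d\mu_x\le\kappa^N\sum_{m\ge0}E_m,$$
which is (9). ∎

## 7. Consequences

The first consequence is the direct analogue, for all $n$, of the hypergeometric formula in [11].

**Corollary 8.** *Fix a finite point $z_0\in X$. Let $u_1,u_2$ solve $u''+\frac12Su=0$ with*
$$u_1(z_0)=1,\quad u_1'(z_0)=-\partial\log\lambda(z_0),\qquad u_2(z_0)=0,\quad u_2'(z_0)=\tfrac12\lambda(z_0).$$
*The equation and these initial values are given explicitly by (4) and (5). Then*
$$\lambda=\frac{\lambda(z_0)}{|u_1|^2-|u_2|^2},$$
*and $u_2/u_1$ is a developing map of the metric. If all $\alpha_j=1$, it is the inverse of a universal covering $\mathbb D\to X$.*

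*Proof.* By Liouville's theorem [11, Theorem 3.2], locally $\lambda=2|\varphi'|/(1-|\varphi|^2)$, where $\varphi$ has Schwarzian $S$. Normalize so that $\varphi(z_0)=0$ and $\varphi'(z_0)>0$. Then $u_1=(\varphi'/\varphi'(z_0))^{-1/2}$ and $u_2=\varphi u_1$ solve the equation with the stated initial values. The formula follows near $z_0$, and everywhere by continuation. ∎

**Corollary 9.** *For all data satisfying (1),*
$$\lambda(z)^2\ge\frac{2W}{(1+|z|^2)^2\,GW}.$$

*Proof.* By (7), $E_1=1-GW/b$. Jensen's inequality gives
$$\sum_m E_m=\int\frac{d\mu_x}{1-\tau}\ge\frac1{1-E_1}=\frac b{GW}.$$
Now apply (8). ∎

The Landau theorem of [11] concerns the three values $0,1,\infty$, and its extremal functions take the value $-1$ at the origin. The following version allows any number of values and is sharp for every initial value in $X$.

**Corollary 10.** *Let $m_j\in\{2,3,\dots,\infty\}$, and suppose that $\alpha_j=1-1/m_j$ satisfy (1). Let $g$ be meromorphic in $\mathbb D$ and take each value $z_j$ only with multiplicity at least $m_j$ (omitting it if $m_j=\infty$). If $g(0)=x\in X$, then the spherical derivative $g^\#=|g'|/(1+|g|^2)$ satisfies*
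$$g^\#(0)^2\le\frac{2b}{W(x)\sum_{m\ge0}E_m(x)}\le\frac{2\,GW(x)}{W(x)}.$$
*The first bound is attained for every $x\in X$. Keeping only $N$ terms of the series gives a valid bound, which exceeds the sharp one by a factor of at most $(1-\kappa^N)^{-1}$.*

*Proof.* We argue as in [11]. By (20), $\lambda(g)|g'|$ extends continuously to $\mathbb D$, and it is smooth with curvature $-1$ wherever it is positive. Ahlfors' lemma gives $\lambda(g(0))|g'(0)|\le2$. Equality holds for the universal covering of the orbifold with orders $m_j$, normalized by $g(0)=x$. Now apply Theorem 2 and Corollary 9. ∎
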